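\documentclass[10pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{result}[thm]{Result}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Square-Root Fast-Forwarding of Non-Unitary Dynamics\\ with Commutator Scaling}
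\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the simulation of $e^{-(L+iH)T}$, with $L\succeq0$, from exponentials of $H$ and $L$. Aftab, An and Trivisa gave an algorithm whose query complexity is linear in $T$ and in a commutator scale, up to polylogarithmic factors. They asked whether commutator scaling is compatible with optimal dependence on time and precision. We show that
$\cO\big(\sqrt{\mu T\log(1/\epsilon)}+\log(1/\epsilon)\big)$
queries suffice, where $\mu$ is determined by nested commutators of $H$ and $L$. The bound involves neither $\|H\|$ nor $\|L\|$, whereas the known square-root algorithms depend on $\|L\|$. A lower bound matches it up to a constant factor when $\mu T\gtrsim\log(1/\epsilon)$, and up to a factor $\log\log(1/\epsilon)$ when $1\lesssim\mu T\lesssim\log(1/\epsilon)$. The main step represents arbitrarily stiff dissipation, over one time step, by a well-conditioned linear system that costs a constant number of queries. We apply the result to fractional diffusion with an imaginary potential.
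\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Many tasks in quantum simulation and scientific computing reduce to a linear differential equation
\begin{equation}\label{ode}
\frac{d}{dt}u(t)=-Au(t),\qquad A=L+iH,\qquad t\in[0,T],
\end{equation}
where $H$ and $L$ are Hermitian and $L\succeq0$. The case $L=0$ is Hamiltonian simulation. For $L\neq0$ the propagator $e^{-AT}$ is only a contraction, as in diffusion, absorption and the no-jump evolution of open systems.

Algorithms that access \eqref{ode} through block-encodings are by now well understood. The Linear Combination of Hamiltonian Simulation (LCHS) method~\cite{ALL,ACL,LS} reaches error $\epsilon$ with a number of queries proportional to $\|A\|T\log(1/\epsilon)$. Given a square root of $L$, the dissipative part of this cost can be reduced quadratically~\cite{CGTM}. These bounds grow with $\|H\|$ and $\|L\|$ even if the two operators commute.

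Splitting methods use the exponentials of $H$ and $L$ instead, and their error is governed by nested commutators~\cite{CSTWZ}. Aftab, An and Trivisa~\cite{AAT} obtained this \emph{commutator scaling} for \eqref{ode} at high precision by running Multi-Product Formulas (MPFs) inside LCHS. Their algorithm makes $\widetilde{\cO}(\mu_QT\log^2(T/\epsilon))$ queries. Here $\mu_Q$ is a commutator scale of the Hamiltonians $H+kL$ at the quadrature nodes, which extend to $|k|=\cO(\log(1/\epsilon))$. They left open whether the dependence on time and precision can be made optimal without giving up commutator scaling~\cite[Section~1.3]{AAT}.

In this work we show that it can, and that the optimal dependence on time is a square root.

\subsection{Summary of Results}

We treat the time-independent homogeneous case with the splitting into $H$ and $L$. A query is an exponential of $H$ or of $L$ whose duration is selected by a control register (Section~\ref{access}). For an integer $p\ge1$, define the commutator scale
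\begin{equation}\label{mu}
\mu_p(H,L):=\max\Big\{\|\ad_H^2L\|^{\frac13},\ \|\ad_H^{p+1}L\|^{\frac1{p+2}},\ \max_{1\le l\le p}\|\ad_L^p\ad_H^lL\|^{\frac1{p+l+1}}\Big\}.
\end{equation}
It involves $p+2$ nested commutators, of lengths between $3$ and $2p+1$. In~\cite[Section~4.4]{AAT}, $\mu_Q$ is estimated through a root-growth scale $\omega$ built from all nested commutators of $H$ and $kL$ of length at least $2$. As soon as some node has $|k|\ge1$, we have $\mu_p\le\omega$ for every $p$.

\begin{result}[Informal Version of Corollary~\ref{main}]\label{res1}
Suppose $\mu_p(H,L)\le\mu$ for some $p\ge\log((1+\mu T)/\epsilon)+\cO(1)$. Then $e^{-AT}$ can be block-encoded with normalization $3$ and error $\epsilon$ using
\begin{equation}\label{bound}
\cO\Big(\sqrt{\mu T\log(1/\epsilon)}+\log(1/\epsilon)\Big)
\end{equation}
queries. If every query to $H$ must have duration at most $1/\mu$, then $\cO(\mu T+\log(1/\epsilon))$ queries suffice.
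\end{result}

\begin{result}[Informal Version of Theorem~\ref{lower}]
For $\mu T\gtrsim\log(1/\epsilon)$, every algorithm needs $\Omega(\sqrt{\mu T\log(1/\epsilon)})$ queries. For $\mu T\gtrsim1$, every algorithm needs $\Omega(\log(1/\epsilon)/\log\log(1/\epsilon))$ queries.
\end{result}

Table~\ref{tab} compares Result~\ref{res1} with earlier bounds. Relative to~\cite{AAT}, the dependence on time and on the commutator scale improves quadratically, the quadrature radius disappears, and so does the factor $\log^2(T/\epsilon)$. Relative to~\cite{CGTM}, the norm of $L$ is replaced by $\mu$, which can be arbitrarily smaller.

\begin{table}[t]
\centering\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}\hline\hline
\textbf{Method}&\textbf{Access}&\textbf{Query Complexity}\\\hline
Optimal LCHS~\cite{LS}&block-encoding of $A$&$\cO(\alpha_AT\Lambda)$\\\hline
Chin et al.~\cite{CGTM}&block-encodings of $H$ and $C$, $L=C^\dagger C$&$\cO(\alpha_HT+\alpha_C\sqrt{T\Lambda}+\Lambda)$\\\hline
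LCHS--MPF~\cite{AAT}&exponentials of $H$ and $L$&$\widetilde{\cO}(\mu_QT\log^2(T/\epsilon))$\\\hline
This work&exponentials of $H$ and $L$&$\cO(\sqrt{\mu T\Lambda}+\Lambda)$\\\hline\hline
\end{tabular}
\caption{Query complexities for \eqref{ode} when $\|u(0)\|/\|u(T)\|=\cO(1)$. Here $\Lambda=\log(1/\epsilon)$, and $\alpha_X\ge\|X\|$ is a block-encoding normalization. The additive term of~\cite{CGTM} is slightly smaller than shown.}\label{tab}
\end{table}

The proof works in the interaction picture of $H$, where \eqref{ode} is purely dissipative. We divide $[0,T]$ into $\cO(1+\mu T)$ steps. On one step the generator may be huge. We show that the step propagator is nevertheless, up to an exponentially small error, the Cayley transform of
\[
\hat Z=\hat B^\dagger(\Pi+iM)^{-1}\hat B .
\]
Here $\Pi$ is a known projector, $M$ is Hermitian, the inverse has norm $\cO(1)$, and $\hat B$ and $M$ have block-encodings with $\cO(1)$ normalization and $\cO(1)$ queries. Moreover, $\|\hat Bv\|^2$ is controlled by the squared norm that the step dissipates. The total dissipation over all steps is at most one, so the internal variables of these linear systems carry little weight. A transducer converts this into the square root in \eqref{bound}.

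\subsection{Related Works}

MPFs were made well-conditioned by Low, Kliuchnikov and Wiebe~\cite{LKW}, and their commutator scaling was established in~\cite{AAT24,Miz}. Murota, Dai and Koczor~\cite{MDK} recently constructed product formulas with polylogarithmic overhead. Wang et al.\ obtained commutator scaling for Trotter error compensation~\cite{HNCC} and for Lindbladian simulation~\cite{Lind}. The bounds in all of these works are at least linear in time.

The closest work on fast-forwarding is that of Chin, Guo, Tamiya and Mizuta~\cite{CGTM}. They obtain the optimal norm-based complexity for non-commuting $H$ and $L=C^\dagger C$; see also~\cite{PQF}. Hu and Jin~\cite{HJ} treat \eqref{ode} in the interaction picture, which was introduced for Hamiltonian simulation in~\cite{LW}. We do not claim the square-root speedup for bounded $L$ as new. Our contribution is the single-step representation of Section~\ref{step}, which removes the dependence on $\|L\|$, and the resulting complexity in terms of commutators.

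Transducers and their implementation by reuse are due to Belovs, Jeffery and Yolcu~\cite{BJY}. Chen, Gao, Wang and Zhou~\cite{CGWZ} introduced Cayley transducers and reached high precision by a linear combination of reuse circuits. Further conversion and transfer-function techniques appear in~\cite{ADSZZ,BRSL,Low}. Lemma~\ref{filter} is a variant of these conversions. The unequal weighting of the variables in Section~\ref{impl} is the device used in~\cite{CGTM}. We also use the standard linearization of non-commutative rational expressions (see~\cite{HMS}) and the polynomial method~\cite{BBCMW}.

\subsection{Discussion and Open Questions}

Our bounds count queries, as do those of~\cite{AAT}. The remaining gates act only on ancillas. We have not optimized them and do not claim that their number is polylogarithmic in $1/\epsilon$.

The algorithm uses queries to $L$ of long duration, also in the second part of Result~\ref{res1}. Long queries are unavoidable for any bound that is sublinear in $T$ (Remark~\ref{duration}). They are inexpensive when $H$ and $L$ are diagonal in known bases, which is the usual setting of split-operator methods. We do not improve the locality-based estimates of~\cite[Section~4.5]{AAT}, in which $H$ and $L$ are split into many terms.

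For $\mu T\ll\log(1/\epsilon)$, a gap of at most a factor $\log\log(1/\epsilon)$ remains between our two bounds. For state preparation we use plain amplitude amplification. It would be interesting to separate the norm ratio from the precision, as is done in~\cite{CGTM}.

\subsection{Organization}

Section~\ref{prelim} describes the access model and the algorithmic tools. Section~\ref{step} analyzes a single time step. Section~\ref{complexity} gives the algorithm, its complexity and the lower bound. Section~\ref{app} treats fractional diffusion.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

The system space $\cH$ is finite-dimensional, and $\|\cdot\|$ is the spectral norm. We write $\ad_XY=[X,Y]$, $\re X=(X+X^\dagger)/2$ and
\[
\Cay(X):=(I-X/2)(I+X/2)^{-1}.
\]
If $\re X\succeq0$ and $\re X'\succeq0$, then $\Cay(X)$ is a contraction and $\|\Cay(X)-\Cay(X')\|\le\|X-X'\|$. We set $L(t):=e^{itH}Le^{-itH}$, assume $0<\epsilon\le1/e$, and write $\Lambda:=\log(1/\epsilon)$. The letter $C$ and the symbol $\cO$ refer to absolute constants unless stated otherwise. For operators, $X=X'+\cO(\nu)$ means $\|X-X'\|\le C\nu$. For a matrix-valued function $f$, we write $f(L)=\sum_\lambda f(\lambda)\otimes\mathbf 1_{\{\lambda\}}(L)$.

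\subsection{Access Model}\label{access}

A \emph{query} to $X\in\{H,L\}$ is the unitary $\sum_j\ket j\bra j\otimes e^{-it_jX}$, for a finite list of real durations $t_j$ chosen by the algorithm. One query in~\cite{AAT} is a second-order product formula for $H+kL$ whose step and node are selected by control registers. It therefore consists of three queries in our sense.

All other gates are independent of the instance $(H,L)$. We assume that a bound $\alpha_A\ge\|H\|+\|L\|$ is known. It affects the durations and the ancilla registers, but not the number of queries. A circuit $U$ \emph{block-encodes} $X$ with normalization $\alpha$ and error $\zeta$ if $\|X-\alpha V_1^\dagger UV_2\|\le\zeta$, where $V_1,V_2$ are known isometries acting on ancillas. We use the standard rules for sums and products of block-encodings~\cite{GSLW}. A known contraction on the ancillas is implemented by a unitary dilation with a fresh flag qubit.

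\subsection{Elementary and Tame Operators}

The operators below depend on the instance and act between spaces of the form $\C^a\otimes\cH$. The dimensions $a$ may be large, but do not depend on the instance.

\begin{defn}
An operator $X$ is \emph{elementary} if there is a normalization $\alpha=\cO(1)$ such that, for every $\zeta>0$, a circuit with $\cO(1)$ queries block-encodes $X$ with normalization $\alpha$ and error $\zeta$. It is \emph{tame} if $X=C_1D^{-1}C_2$, where $C_1,C_2,D$ are elementary and $\|D^{-1}\|=\cO(1)$ on all instances under consideration.
\end{defn}

\begin{lem}\label{calculus}
\begin{enumerate}
\item If $f$ is a continuous matrix-valued function on $[0,\alpha_A]$ with $\sup\|f\|=\cO(1)$, then $f(L(t))$ is elementary. Its queries to $H$ have duration $|t|$.
\item Both classes are closed under adjoints, under a bounded number of sums and products, and under direct sums of any number of operators with uniform constants.
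\item If $X$ is tame and $\|(I+X)^{-1}\|=\cO(1)$, then $(I+X)^{-1}$ is tame.
\end{enumerate}
\end{lem}

The proof is in Appendix~\ref{pf-calculus}.

\subsection{Transducers}

Let $S$ be a known contraction on $\cH\oplus\mathcal P$ that acts only on ancillas, and let $U$ be a unitary on $\mathcal P$. For $|z|<1$, the equations $(u',w_+)=S(u,w_-)$ and $w_-=zUw_+$ have a unique solution, with
\begin{equation}\label{transfer}
u'=\Phi(z)u,\qquad \Phi(z)=S_{00}+zS_{01}U(I-zS_{11}U)^{-1}S_{10}.
\end{equation}
We call $\Phi$ the \emph{transfer function}. Since $\|w_-\|\le\|w_+\|$, we have $\|\Phi(z)\|\le1$ for $|z|<1$.

\begin{lem}\label{filter}
Let $0<\varrho\le1/2$ and $\gamma\ge0$. Suppose $\Phi$ continues analytically to a neighborhood of the disc $|z-1|\le\varrho$, and $\|\Phi(z)\|\le e^\gamma$ on that disc. Then $\Phi(1)$ can be block-encoded with normalization $3$ and error $\epsilon$ using $\cO((\gamma+\Lambda)/\varrho)$ controlled applications of $U$. The encoded operator is a fixed linear combination of the Taylor coefficients of $\Phi$ at $0$.
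\end{lem}

The proof is in Appendix~\ref{pf-filter}.

\section{Single-Step Analysis}\label{step}

Section~\ref{reg} extracts two properties of $L(t)$ from the commutator bounds. Section~\ref{dyadic} uses them to compare $L(t)$ at two times. Sections~\ref{midpoint} and~\ref{coercive} analyze a discretized step, and Section~\ref{realize} writes it as a linear system.

\subsection{Commutator Bounds and Regularity}\label{reg}

\begin{defn}
The pair $(H,L)$ is \emph{$(\tau,\nu)$-regular} if, for all $|t|\le\tau$ and $x\ge1$,
\begin{gather}
I+\tau L(t)\preceq\tfrac54(I+\tau L),\tag{R1}\label{R1}\\
\big\|\mathbf 1_{[2x,\infty)}(\tau L)\,\tau L(t)\,\mathbf 1_{[0,x]}(\tau L)\big\|\le\nu.\tag{R2}\label{R2}
\end{gather}
\end{defn}

By conjugation, the same bounds hold with $L$ and $L(t)$ replaced by $L(t_1)$ and $L(t_2)$, whenever $|t_1-t_2|\le\tau$.

\begin{lem}\label{regular}
If $\mu_p(H,L)\le\mu$ and $\tau\le1/(e\mu)$, then $(H,L)$ is $(\tau,e^{-p})$-regular.
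\end{lem}

\begin{proof}
Rescale $H$ and $L$ so that $\tau=1$ and $\mu\le1/e$. For a unit vector $\psi$, the function $f(t)=\langle\psi,L(t)\psi\rangle$ is non-negative on the real line and satisfies $|f''|\le\mu^3$. Thus $f(t)+f'(t)s+\mu^3s^2/2\ge0$ for all real $s$, which gives Glaeser's inequality $|f'|^2\le2\mu^3f$~\cite{Gla}. Therefore $|f'|/(1+f)\le\sqrt{\mu^3/2}<\log(5/4)$. Integrating proves \eqref{R1}.

Let $Q_+=\mathbf 1_{[2x,\infty)}(L)$ and $Q_-=\mathbf 1_{[0,x]}(L)$. For every $X$,
\[
Q_+XQ_-=\int_0^\infty e^{-sL}Q_+[L,X]Q_-e^{sL}\,ds .
\]
Since $x\ge1$, this gives $\|Q_+XQ_-\|\le\|Q_+[L,X]Q_-\|$, and by iteration $\|Q_+XQ_-\|\le\|\ad_L^pX\|$. Expand $L(t)$ to order $p$ in $t$ and apply this bound to each coefficient. The constant term does not contribute, so
\[
\|Q_+L(t)Q_-\|\le\sum_{l=1}^p\frac{\|\ad_L^p\ad_H^lL\|}{l!}+\frac{\|\ad_H^{p+1}L\|}{(p+1)!}\le(e-1)\mu^{p+2}\le e^{-p}.\qedhere
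\]
\end{proof}

In the rest of this section we rescale so that $\tau=1$. We assume that $(H,L)$ is $(1,\nu)$-regular, where $\nu>0$ is below a sufficiently small absolute constant. An operator is \emph{nearly tame} if it equals a tame operator plus $\cO(\nu)$. Fix an integer $n\ge\max\{1,\alpha_A,\alpha_A^2/\nu\}$, and put
\[
h=1/n,\qquad L_k=L(kh),\qquad P_k=I+L_k\qquad(0\le k<n).
\]
We use two bounded functions on $[0,\infty)$,
\begin{equation}\label{ab}
a(\lambda):=\sqrt{1-(1+\lambda)^{-1/2}},\qquad b(\lambda):=\frac{\sqrt\lambda}{1+\lambda}.
\end{equation}
They satisfy $a\le\min\{1,\sqrt\lambda\}$ and $b\le\min\{\sqrt\lambda,(1+\lambda)^{-1/2}\}$, and $b/a$ is bounded and continuous.

\subsection{Dyadic Factorization}\label{dyadic}

By \eqref{R1}, the operator $\sqrt{L_k}P_j^{-1/2}$ has norm $\cO(1)$. Block-encoding its two factors separately would lose a factor $\sqrt{\|L\|}$. The next lemma avoids this loss.

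\begin{lem}\label{factor}
For all $j,k$ there are tame operators $\cT_1^{kj}$ and $\cT_2^{kj}$, with uniform constants, such that
\begin{equation}\label{factor-eq}
\sqrt{L_k}\,P_j^{-1/2}=\cT_1^{kj}\,b(L_k)+\cT_2^{kj}\,a(L_j)+\cO(\nu).
\end{equation}
\end{lem}

\begin{proof}
Let $\chi$ be equal to $1$ on $[0,1]$, equal to $0$ on $[2,\infty)$, and linear in between. Put $\chi_\ell(\lambda)=\chi(2^{-\ell}\lambda)$, $\phi_0=\chi_0$ and $\phi_\ell=\chi_\ell-\chi_{\ell-1}$. The index $\ell\ge0$ runs over a finite range, large enough that $\sum_\ell\phi_\ell=1$ on $[0,\alpha_A]$. Define
\[
c_\ell=\frac{2^{\ell/2}\phi_\ell}{\sqrt{1+\lambda}},\qquad
f_\ell=2^{-\ell/2}\sqrt\lambda\,\chi_{\ell+6},\qquad
s_\ell=\frac{2^{\ell/2}(1-\chi_{\ell+6})}{\sqrt\lambda},\qquad
g_\ell=2^{-\ell}\lambda\,\chi_{\ell+6}.
\]
For $\ell\ge1$, $\phi_\ell$ is supported in $[2^{\ell-1},2^{\ell+1}]$, so $\sum_\ell c_\ell^2\le2$. Summing geometric series gives $\sum_\ell f_\ell^2\le2^8$ and $\sum_\ell s_\ell^2\le2^{-5}$, and clearly $g_\ell\le2^7$. Hence the column $\mathbf c(L_j)$, the rows $\mathbf f(L_k)$ and $\mathbf s(L_k)$, and the diagonal matrix $\mathbf g(L_k)$ formed from these functions are elementary.

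Put $X_\ell=2^{-\ell}L_kc_\ell(L_j)$. Since $P_j^{-1/2}=\sum_\ell2^{-\ell/2}c_\ell(L_j)$, inserting $\chi_{\ell+6}(L_k)+(I-\chi_{\ell+6}(L_k))$ gives
\begin{equation}\label{split}
\sqrt{L_k}P_j^{-1/2}=\sum_\ell f_\ell(L_k)c_\ell(L_j)+\sum_\ell s_\ell(L_k)X_\ell .
\end{equation}
By \eqref{R2} with $x=2^{\ell+1}$, we have $\|(I-\chi_{\ell+2}(L_j))X_\ell\|\le\sqrt2\,2^{-\ell}\nu$. Therefore $X_\ell$ satisfies the linear equation
\[
X_\ell=g_\ell(L_k)c_\ell(L_j)+E_\ell X_\ell+\cO(2^{-\ell}\nu),\qquad E_\ell:=(I-\chi_{\ell+6}(L_k))\,\chi_{\ell+2}(L_j).
\]
Inserting $P_k^{-1/2}\cdot P_k^{1/2}P_j^{-1/2}\cdot P_j^{1/2}$ between the two factors of $E_\ell$ and using \eqref{R1}, we get
\[
\|E_\ell\|^2\le\frac54\cdot\frac{1+2^{\ell+3}}{1+2^{\ell+6}}<\frac14 .
\]
Solve for $X_\ell$ and substitute in \eqref{split}. With $\mathbf E=\bigoplus_\ell E_\ell$, this gives
\[
\sqrt{L_k}P_j^{-1/2}=\mathcal U\,\mathbf c(L_j)+\cO(\nu),\qquad
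\mathcal U:=\mathbf f(L_k)+\mathbf s(L_k)(I-\mathbf E)^{-1}\mathbf g(L_k),
\]
and $\mathcal U$ is tame.

Let $e_0$ be the basis vector with index $\ell=0$. Then $\mathbf c=e_0+\tilde{\mathbf c}\,a$ for a bounded continuous $\tilde{\mathbf c}$, because $\tilde{\mathbf c}=-a\,e_0$ on $[0,1]$ and $a>1/2$ on $[1,\infty)$. Take $\cT_2^{kj}=\mathcal U\,\tilde{\mathbf c}(L_j)$. Finally,
\[
\mathcal Ue_0=f_0(L_k)+s_0(L_k)(I-E_0)^{-1}g_0(L_k),
\]
and $f_0/b$ and $g_0/b$ are bounded and continuous. Hence $\mathcal Ue_0=\cT_1^{kj}b(L_k)$ with $\cT_1^{kj}$ tame.
\end{proof}

\subsection{Midpoint Discretization}\label{midpoint}

Let $\iota=\sqrt h\sum_k\ket k$, viewed as an isometry $\cH\to\C^n\otimes\cH$, and let $\bL=\bigoplus_kL_k$. Let $J$ be the $n\times n$ matrix with entries $J_{kl}=\frac h2\operatorname{sgn}(k-l)$. It is skew-Hermitian and $\|J\|\le1/2$. Define
\begin{equation}\label{defs}
Y=\sqrt\bL\,\iota,\qquad W=(I+\sqrt\bL J\sqrt\bL)^{-1},\qquad G=WY,\qquad Z=Y^\dagger WY,\qquad B=a(\bL)\,\iota .
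\end{equation}
The operator $B$ is elementary. Since $\re W=W^\dagger W$, we have $\re Z=G^\dagger G$.

The matrix $I+J\bL$ has the same determinant as $W^{-1}$, so it is invertible. For $v\in\cH$, write
\[
(I+J\bL)^{-1}\iota v=\sqrt h\sum_k\ket k\,m_k,\qquad y_k:=\sqrt{L_k}\,m_k .
\]
Then $Gv=\sqrt h\sum_k\ket k\,y_k$ and $Zv=h\sum_kL_km_k$. Set $u_0=v+Zv/2$ and $u_{k+1}=u_k-hL_km_k$. From $m_k=v-\sum_lJ_{kl}L_lm_l$ we obtain
\begin{equation}\label{CN}
m_k=\frac{u_k+u_{k+1}}2,\qquad v=\frac{u_0+u_n}2,\qquad u_{k+1}=\Cay(hL_k)\,u_k .
\end{equation}
Thus $\Cay(Z)=\Cay(hL_{n-1})\cdots\Cay(hL_0)$. The propagator of $\dot u=-L(t)u$ on $[0,1]$ is $e^{iH}e^{-A}$, and each factor approximates the propagator on its subinterval with error $\cO(h^2\alpha_A^2)$. Hence
\begin{equation}\label{disc}
\Cay(Z)=e^{iH}e^{-A}+\cO(\nu).
\end{equation}

\begin{lem}\label{blocks}
The operators $W$, $G$, $Y^\dagger W$ and $Z$ are nearly tame. In particular, they have norm $\cO(1)$.
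\end{lem}

\begin{proof}
We perturb around the frozen generator $L=L_0$. For $\lambda\in[0,\alpha_A]$, let
\[
z_0(\lambda)=\lambda\,\iota^\dagger(I+\lambda J)^{-1}\iota,\qquad
\rho_\pm(\lambda)=\sqrt{1+\lambda}\,(I\pm\lambda J)^{-1}\iota,\qquad
R(\lambda)=(1+\lambda)J(I+\lambda J)^{-1}.
\]
Applying \eqref{CN} with every $L_k$ equal to $\lambda$ gives $\Cay(z_0)=\Cay(h\lambda)^n\in[0,1]$, so $0\le z_0\le2$. Since $J$ is normal, $\lambda\|(I\pm\lambda J)^{-1}\iota\|^2=z_0$, and so $\|\rho_\pm\|^2\le3$. The eigenvalues of $J$ are $i\theta$ with $|\theta|\le1/2$, so
\[
\|R\|\le\max_{|\theta|\le1/2}\frac{(1+\lambda)|\theta|}{\sqrt{1+\lambda^2\theta^2}}\le\frac32 .
\]
Thus $z_0,\rho_\pm,R$, evaluated at $L$, are elementary. We omit this argument below.

Let $P=I+L$, $\Sigma=\sqrt\bL P^{-1/2}$ and
\[
\Delta=P^{-1/2}(\bL-L)P^{-1/2}=\Sigma^\dagger\Sigma-LP^{-1}.
\]
By Lemma~\ref{factor}, $\Sigma$ and $\Delta$ are nearly tame. By \eqref{R1}, $\|\Delta\|\le1/4$. Hence $\|R\Delta\|\le3/8$, and $\Gamma=(I+R\Delta)^{-1}$ is nearly tame. Direct multiplication shows that $I+J\bL=(I+JL)P^{-1/2}(I+R\Delta)P^{1/2}$. It follows that
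\begin{align*}
G&=\sqrt\bL(I+J\bL)^{-1}\iota=\Sigma\Gamma\rho_+,\\
W&=I-\sqrt\bL(I+J\bL)^{-1}J\sqrt\bL=I-\Sigma\Gamma R\Sigma^\dagger,\\
Z&=z_0+\iota^\dagger(I+JL)^{-1}(\bL-L)(I+J\bL)^{-1}\iota=z_0+\rho_-^\dagger\Delta\Gamma\rho_+ .
\end{align*}
Finally, $(Y^\dagger W)^\dagger=W^\dagger Y$ is the operator $G$ with $J$ replaced by $-J$, and the same argument applies to it.
\end{proof}

\begin{lem}\label{through}
There are tame operators $\mathcal G$ and $\mathcal Q$ such that $G=\mathcal GB+\cO(\nu)$ and $Z=B^\dagger\mathcal QB+\cO(\nu)$.
\end{lem}

\begin{proof}
Let $\Xi=h\sum_jP_j^{-1/2}$. By \eqref{ab}, $I=\Xi+B^\dagger B$. Averaging \eqref{factor-eq} over $j$ gives $Y\Xi=\cT B+\cO(\nu)$, where
\[
\cT=(I\otimes\iota^\dagger)\Big[\Big(\bigoplus_{k,j}\cT_1^{kj}\,\tfrac ba(L_k)\Big)(I\otimes\iota)+\Big(\bigoplus_{k,j}\cT_2^{kj}\Big)(\iota\otimes I)\Big].
\]
Here the two tensor factors are the registers holding $k$ and $j$. The operator $\cT$ is tame. Substitute $Y=Y\Xi+YB^\dagger B$ in \eqref{defs} and use the norm bounds of Lemma~\ref{blocks}. This gives
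\begin{align*}
G&=(W\cT+GB^\dagger)B+\cO(\nu),\\
Z&=B^\dagger\big(\cT^\dagger W\cT+\cT^\dagger GB^\dagger+B(Y^\dagger W)\cT+BZB^\dagger\big)B+\cO(\nu).
\end{align*}
By Lemma~\ref{blocks}, the expressions in parentheses are nearly tame.
\end{proof}

\subsection{Coercivity}\label{coercive}

By \eqref{CN}, the step dissipates $\|u_0\|^2-\|u_n\|^2=2\|Gv\|^2$. We show that this controls $Bv$.

\begin{lem}\label{coer}
For every $v\in\cH$, we have $\|Bv\|\le C(\|Gv\|+\nu\|v\|)$.
\end{lem}

\begin{proof}
Write $\mathcal D=\|Gv\|+\nu\|v\|$, and recall that $h\sum_k\|y_k\|^2=\|Gv\|^2$. Choose $j$ with $\|y_j\|\le\|Gv\|$, and set $w=P_j^{-1/2}m_j$. We show that the whole trajectory stays close to $w$.

The difference $m_j-m_k$ is a combination of the vectors $h\sqrt{L_l}\,y_l$ with coefficients of modulus at most one. By \eqref{R1}, $\|P_k^{-1/2}(m_j-m_k)\|\le C\mathcal D$. The bounds following \eqref{ab} then give
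\[
\|b(L_k)m_j\|\le\|y_k\|+C\mathcal D,\qquad \|a(L_j)m_j\|\le\|y_j\|\le\mathcal D .
\]
Moreover, $\|m_j\|\le\|u_0\|\le C\|v\|$ by \eqref{CN} and Lemma~\ref{blocks}. Applying \eqref{factor-eq} to $m_j$, we obtain
\begin{equation}\label{wbound}
\|\sqrt{L_k}\,w\|\le C(\|y_k\|+\mathcal D)\qquad(0\le k<n).
\end{equation}
From \eqref{CN},
\[
\|u_{k+1}-w\|^2-\|u_k-w\|^2=-2h\re\langle y_k-\sqrt{L_k}\,w,\;y_k\rangle .
\]
By \eqref{wbound} and the Cauchy--Schwarz inequality, the absolute values of these differences sum to at most $C\mathcal D^2$. At $k=j$ we have $u_j-w=\frac h2\sqrt{L_j}\,y_j+a(L_j)^2m_j$, which has norm at most $2\mathcal D$. Hence $\|u_k-w\|\le C\mathcal D$ for all $0\le k\le n$.

Since $v$ and $m_k$ are averages of the vectors $u_l$, it follows that $\|v-m_k\|\le C\mathcal D$. Therefore $\|a(L_k)v\|\le\|y_k\|+C\mathcal D$. Squaring and averaging over $k$ proves the lemma.
\end{proof}

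\subsection{Realization as a Linear System}\label{realize}

\begin{prop}\label{onestep}
There are a space $\cK$, a known orthogonal projector $\Pi$ on $\cK$, an elementary Hermitian operator $M$ on $\cK$, and an elementary $\hat B:\cH\to\cK$ such that $\|(\Pi+iM)^{-1}\|=\cO(1)$ and $\hat Z:=\hat B^\dagger(\Pi+iM)^{-1}\hat B$ satisfies
\begin{equation}\label{onestep-eq}
\Cay(\hat Z)=e^{iH}e^{-A}+\cO(\nu),\qquad \hat B^\dagger\hat B\preceq C\,(\re\hat Z+\nu^2I).
\end{equation}
The queries to $H$ that implement $M$ and $\hat B$ have duration at most $1$.
\end{prop}

\begin{proof}
Write the tame operators of Lemma~\ref{through} as $\mathcal G=C_1D_1^{-1}C_2$ and $\mathcal Q/(2i)=C_3D_2^{-1}C_4$. Define
\[
\Pi+iM=\begin{pmatrix}0&D_1&0\\-D_1^\dagger&0&C_1^\dagger\\0&-C_1&I\end{pmatrix}\oplus\begin{pmatrix}0&-iD_2\\-iD_2^\dagger&0\end{pmatrix},\qquad
\hat B=\begin{pmatrix}C_2\\0\\0\\C_4\\C_3^\dagger\end{pmatrix}B,
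\]
where $\Pi$ projects onto the third component. The rest of the matrix is skew-Hermitian, so $M$ is Hermitian. Back-substitution shows that the inverse has norm $\cO(1)$ and that
\[
\hat Z=B^\dagger\Big(\mathcal G^\dagger\mathcal G+\frac{\mathcal Q-\mathcal Q^\dagger}2\Big)B .
\]
Thus $\re\hat Z=(\mathcal GB)^\dagger(\mathcal GB)\succeq0$. Since $\re Z=G^\dagger G$, Lemma~\ref{through} gives $\hat Z=Z+\cO(\nu)$. The first claim now follows from \eqref{disc}. By Lemmas~\ref{through} and~\ref{coer},
\[
\|\hat Bv\|\le C\|Bv\|\le C(\|\mathcal GBv\|+\nu\|v\|),
\]
which is the second claim. Queries to $H$ occur only in the operators $f(L_k)$, and $kh<1$.
\end{proof}

\section{Complexity Analysis}\label{complexity}

Section~\ref{impl} turns Proposition~\ref{onestep} into a transducer. Section~\ref{overall} composes the steps, Section~\ref{special} specializes to commutator bounds, and Section~\ref{lb} proves the lower bound.

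\subsection{Quantum Implementation}\label{impl}

We keep $\tau=1$. Fix a weight $\kappa\ge1$. The Hermitian operator
\[
\mathcal M=\begin{pmatrix}0&\hat B^\dagger\\\hat B&M/\kappa\end{pmatrix}
\]
is elementary, with constants independent of $\kappa$. Any block-encoding $U_0$ of a Hermitian operator can be replaced by the Hermitian unitary $\ket0\bra1\otimes U_0+\ket1\bra0\otimes U_0^\dagger$. Suppose for now that the encoding is exact. We then have a Hermitian unitary $O$ on a space $\mathcal E$, costing $\cO(1)$ queries, and a known isometry $V:\cH\oplus\cK\to\mathcal E$ with $V^\dagger OV=\mathcal M/\alpha$ and $\alpha=\cO(1)$. Put $E=\sqrt\alpha\,V(\kappa^{-1/2}I\oplus\kappa^{1/2}I)$, so that
\begin{equation}\label{EE}
E^\dagger E=\alpha(\kappa^{-1}I\oplus\kappa I),\qquad E^\dagger OE=\begin{pmatrix}0&\hat B^\dagger\\\hat B&M\end{pmatrix}.
\end{equation}
Define a known linear map $S:(u,w_-)\mapsto(u',w_+)$ on $\cH\oplus\mathcal E$ by solving for $(v,x)\in\cH\oplus\cK$ in
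\begin{equation}\label{junction}
\big(E^\dagger E+(2I\oplus\Pi)\big)\binom vx=\binom{2u}0+\sqrt2E^\dagger w_-,\qquad u'=2v-u,\qquad w_+=\sqrt2E\binom vx-w_- .
\end{equation}

\begin{lem}\label{transducer}
The map $S$ is a contraction. The transfer function $F$ of $S$ and $U=-iO$ depends on $O$ only through $V^\dagger OV$. There is an absolute constant $0<c\le1/2$ such that $F$ continues analytically to a neighborhood of $|z-1|\le c/\kappa$, and on this disc
\[
\|F(z)\|\le\exp\big(2\kappa^{-2}+2\nu^2\big).
\]
Moreover, $F(1)=\Cay(\hat Z)$.
\end{lem}

\begin{proof}
Let $e_\pm=(w_+\pm w_-)/\sqrt2$. Then \eqref{junction} reads
\begin{equation}\label{ports}
e_+=E\binom vx,\qquad E^\dagger e_-=\binom{u-u'}{-\Pi x},\qquad v=\frac{u+u'}2 .
\end{equation}
Hence $\|w_+\|^2-\|w_-\|^2=2\re\langle e_+,e_-\rangle=\|u\|^2-\|u'\|^2-2\|\Pi x\|^2$, so $S$ is a contraction.

Impose $w_-=-izOw_+$ with $|z|<1$. Since $O^2=I$,
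\[
e_-=(I+izO)(I-izO)^{-1}e_+=(\eta+i\sigma O)e_+,\qquad \eta=\frac{1-z^2}{1+z^2},\qquad\sigma=\frac{2z}{1+z^2}.
\]
Substituted in \eqref{ports}, this gives a system that involves $O$ only through $E^\dagger OE$. For $z$ near $1$ we use \eqref{EE} and eliminate $x$. We find $u-u'=Z(z)v$, that is, $F(z)=\Cay(Z(z))$, where
\[
Z(z)=\frac{\alpha\eta}\kappa I+\hat B^\dagger Q(z)\hat B,\qquad Q(z)=\sigma^2\big(\Pi+\alpha\kappa\eta I+i\sigma M\big)^{-1}.
\]
In particular, $Z(1)=\hat Z$.

Let $|z-1|\le c/\kappa$. Then $|\eta|+|\sigma-1|=\cO(c/\kappa)$. For small $c$, a Neumann series shows that $Q$ is analytic there and $\|Q(z)-Q(1)\|=\cO(c)$. By \eqref{onestep-eq}, after decreasing $c$,
\[
\re Z(z)\succeq\re\hat Z-Cc\,\hat B^\dagger\hat B-Cc\,\kappa^{-2}I\succeq-\beta I,\qquad\beta:=\tfrac12(\kappa^{-2}+\nu^2)\le1 .
\]
So $I+Z(z)/2$ is invertible and $F$ continues analytically. For $u=(I+Z(z)/2)v$ we have $\|v\|\le2\|u\|$ and
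\[
\|F(z)u\|^2=\|u\|^2-2\re\langle v,Z(z)v\rangle\le(1+8\beta)\|u\|^2 .
\]
Hence $\|F(z)\|\le e^{4\beta}$.
\end{proof}

\subsection{Overall Query Complexity}\label{overall}

\begin{thm}\label{general}
There is an absolute constant $c_0>0$ with the following property. Let $T=r\tau$ with $r$ a positive integer, and let $(H,L)$ be $(\tau,c_0\epsilon/r)$-regular. Then $e^{-AT}$ can be block-encoded with normalization $3$ and error $\epsilon$ using either
\begin{enumerate}
\item $\cO(\sqrt{r\Lambda}+\Lambda)$ queries, or
\item $\cO(r+\Lambda)$ queries, of which those to $H$ have duration at most $\tau$.
\end{enumerate}
\end{thm}

\begin{proof}
Rescale so that $\tau=1$, and set $\nu=c_0\epsilon/r$. By \eqref{onestep-eq} and a telescoping sum of contractions,
\begin{equation}\label{tele}
\big\|(e^{-iH}F(1))^r-e^{-AT}\big\|\le Cr\nu\le\epsilon/3
\end{equation}
for small $c_0$.

For the first bound, compose $r$ copies of $S$. They share the space $\cH$, and copy $j\in\{0,\dots,r-1\}$ has its own copy of $\mathcal E$. The composition is a known contraction on $\cH\oplus(\C^r\otimes\mathcal E)$. Take
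\[
U=-i\bigoplus_{j=0}^{r-1}e^{ijH}Oe^{-ijH},
\]
which costs $\cO(1)$ queries. Since $S$ acts only on ancillas, copy $j$ has transfer function $F_j(z)=e^{ijH}F(z)e^{-ijH}$. The total transfer function is $\Phi=F_{r-1}\cdots F_0$, and $e^{-irH}\Phi(1)=(e^{-iH}F(1))^r$.

By Lemma~\ref{transducer}, we may apply Lemma~\ref{filter} with $\varrho=c/\kappa$, $\gamma=2r/\kappa^2+2$ and error $\epsilon/3$. It uses $U$
\[
q=\cO\Big(\frac r\kappa+\kappa\Lambda\Big)
\]
times. The choice $\kappa=\max\{1,\sqrt{r/\Lambda}\}$ gives $q=\cO(\sqrt{r\Lambda}+\Lambda)$. One more query applies $e^{-irH}$.

For the second bound, take $\kappa=1$ and use $-iO$ in every copy. After each copy of $S$, swap $\cH$ with an additional private copy of $\cH$ on which $U$ acts as $e^{-iH}$. The transfer function becomes $\Phi(z)=(ze^{-iH}F(z))^r$. Lemma~\ref{filter} applies with $\varrho=c$ and $\gamma=\cO(r)$, and gives $q=\cO(r+\Lambda)$.

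It remains to remove the assumption that $O$ is exact. For any $\zeta>0$ we have a Hermitian unitary, costing $\cO(1)$ queries, whose block $X'$ is within $\zeta$ of $X=\mathcal M/\alpha$. By Lemmas~\ref{filter} and~\ref{transducer}, the operator encoded by the final circuit depends on that unitary only through its block. For the analysis we may therefore use the dilation
\[
\begin{pmatrix}X&\sqrt{I-X^2}\\\sqrt{I-X^2}&-X\end{pmatrix}
\]
and its analogue for $X'$. These differ by $\cO(\sqrt\zeta)$, so the encoded operator changes by $\cO(q\sqrt\zeta)$. Choose $\zeta$ so that this is at most $\epsilon/3$. The number of queries does not depend on $\zeta$. Together with \eqref{tele}, the total error is at most $\epsilon$.
\end{proof}

\subsection{Commutator Scaling Specialization}\label{special}

\begin{cor}\label{main}
Let $\mu,T>0$ and $r=\lceil e\mu T\rceil$. Suppose $\mu_p(H,L)\le\mu$ for an integer $p\ge\log(r/(c_0\epsilon))$. Then $e^{-AT}$ can be block-encoded with normalization $3$ and error $\epsilon$ using
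\[
\cO\big(\sqrt{\mu T\Lambda}+\Lambda\big)
\]
queries. It can also be block-encoded in this way using $\cO(\mu T+\Lambda)$ queries, of which those to $H$ have duration at most $1/\mu$. The same conclusions hold if $\|L\|\le\mu/2$, with no assumption on commutators.
\end{cor}

\begin{proof}
Take $\tau=T/r\le1/(e\mu)$, and apply Lemma~\ref{regular} and Theorem~\ref{general}. If $\|L\|\le\mu/2$, then $\tau\|L\|<1/4$. In that case \eqref{R1} is immediate and the left side of \eqref{R2} vanishes.
\end{proof}

\begin{remark}
Let $\chi_u=\|u(0)\|/\|u(T)\|$, and suppose that it is known up to a constant factor. Apply Corollary~\ref{main} with error $\epsilon/(4\chi_u)$, followed by amplitude amplification. This prepares $u(T)/\|u(T)\|$ to error $\epsilon$ with constant success probability. It uses $\cO(\chi_u)$ preparations of the initial state and
\[
\cO\Big(\chi_u\big(\sqrt{\mu T\log(\chi_u/\epsilon)}+\log(\chi_u/\epsilon)\big)\Big)
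\]
queries.
\end{remark}

\subsection{Lower Bound}\label{lb}

The following bound allows arbitrary durations, any number of queries to $H$, and any normalization that does not depend on the instance.

\begin{thm}\label{lower}
Let $\mu T\ge32$ and $\epsilon\le e^{-4}$. Suppose a circuit block-encodes $e^{-AT}$ with error $\epsilon$ for all $2\times2$ instances with $L\succeq0$ and $\|H\|,\|L\|\le\mu/2$. Then the number $q$ of its queries to $L$ satisfies
\[
q=\Omega\Big(\sqrt{\mu T\min\{\Lambda,\mu T\}}+\frac\Lambda{\log\Lambda}\Big).
\]
All of these instances satisfy $\mu_p(H,L)\le\mu$ for every $p$.
\end{thm}

\begin{proof}
The last claim follows from $\|[X,Y]\|\le2\|X\|\|Y\|$. For $0<t\le\mu T/4$, consider
\[
H=\frac tT\sigma_z,\qquad L=\frac tT\big(I+\cos\varphi\,\sigma_z+\sin\varphi\,\sigma_x\big),
\]
where $\sigma_x,\sigma_z$ are Pauli matrices. We have $((\cos\varphi+i)\sigma_z+\sin\varphi\,\sigma_x)^2=2i\cos\varphi\,I$. Therefore
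\[
\tfrac12\operatorname{tr}e^{-AT}=g(\cos\varphi),\qquad g(x):=e^{-t}\cosh\big(t\sqrt{2ix}\big).
\]
For every duration $s$, the entries of $e^{-isL}$ are trigonometric polynomials of degree at most one in $\varphi$. Half the trace of the encoded operator is thus a trigonometric polynomial of degree at most $q$. Its even part has the form $\mathsf p(\cos\varphi)$, where $\deg\mathsf p\le q$ and $|\mathsf p-g|\le\epsilon$ on $[-1,1]$.

First take $t=\mu T/4\ge8$. Let $\Lambda'=\min\{\Lambda,t/2\}\ge4$ and $x_0=(1-\Lambda'/t)^2$. Since $|g(x)|\le e^{-t(1-\sqrt{|x|})}$, we have $|\mathsf p|\le2e^{-\Lambda'}$ on $[-x_0,x_0]$. On the other hand,
\[
|\mathsf p(1)|\ge\tfrac12(1-e^{-2t})-\epsilon\ge0.48 .
\]
Chebyshev's extremal inequality gives $|\mathsf p(1)|\le2e^{-\Lambda'}\exp(q\operatorname{arcosh}(1/x_0))$. Since $1/x_0\le1+6\Lambda'/t$, we have $\operatorname{arcosh}(1/x_0)\le\sqrt{12\Lambda'/t}$. Hence
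\[
q\sqrt{12\Lambda'/t}\ge\Lambda'+\log0.24\ge\Lambda'/2,
\]
and so $q\ge\sqrt{t\Lambda'/48}$.

Next take $t=1$ and put $m=q+1$. The coefficient of $e^{im\varphi}$ in $g(\cos\varphi)$ is
\[
e^{-1}i^m\sum_{j\ge0}\frac{(-1)^j}{(2m+4j)!}\binom{m+2j}j .
\]
The terms alternate, and each is less than half of the preceding one in modulus. The coefficient therefore has modulus at least $1/(2e\,(2m)!)$. The corresponding coefficient of $\mathsf p(\cos\varphi)$ vanishes, so $(2q+2)!\ge1/(2e\epsilon)$. This gives $q=\Omega(\Lambda/\log\Lambda)$.
\end{proof}

\begin{remark}\label{duration}
Take $H=0$ and $L\in\{0,I/T\}$, or take $L=0$ and $H\in\{0,\pi I/T\}$. In each case the two propagators differ by a constant, while queries of duration at most $s$ differ by $\cO(s/T)$. For constant normalization and small $\epsilon$, the maximal durations of the queries to each operator must therefore sum to $\Omega(T)$. Thus long queries are necessary for \eqref{bound}. It also follows that the second bound of Corollary~\ref{main} is optimal in its model when $\mu T\ge\Lambda$.
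\end{remark}

\section{Application to Fractional Diffusion}\label{app}

We revisit the first example of~\cite[Section~5]{AAT},
\[
\partial_tu=-(-\Delta)^su-iv(x)u\qquad\text{on }\mathbb T^d,\qquad 0<s\le1 .
\]
On a periodic grid with $N$ points, let $L^{(1)}$ be the standard finite-difference discretization of $-\Delta$. Set $L=(L^{(1)})^s$ and $H=\operatorname{diag}(v)$. Both are diagonal in known bases, and $\|L\|$ is of order $N^{2s/d}$. We assume that $v=\sum_{|k|\le K}\hat v_ke^{2\pi ik\cdot x}$ is real, with $K\ge1$, and write $V_0=\sum_k|\hat v_k|$. In the Fourier basis $H$ has bandwidth $K$.

We first estimate the commutator scale for $s<1$. Let $\beta_s=\min\{2s,1\}$ and $\theta_s=\max\{0,2s-1\}$. By~\cite[Section~5.1]{AAT}, the eigenvalues of $L$ at frequencies $k$ and $k'$ differ by at most $C_{s,d}N^{\theta_s/d}|k-k'|^{\beta_s}$. Consider the submultiplicative norm $\sum_k\max_{k'}|X_{k'+k,k'}|$, which dominates $\|X\|$. The map $\ad_H$ increases it by a factor of at most $2V_0$. On operators of bandwidth $lK$, the map $\ad_L$ increases it by a factor of at most $C_{s,d}N^{\theta_s/d}(lK)^{\beta_s}$. Starting from $\ad_HL=-\ad_LH$, we obtain
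\[
\mu_p(H,L)=\cO_{s,d}\big(V_0+N^{\theta_s/d}(pK)^{\beta_s}\big).
\]
For $s\le1/2$ this is independent of the mesh. Checking regularity directly removes the polynomial dependence on the mesh for all $s$.

\begin{prop}
For $0<s\le1$, the propagator $e^{-AT}$ can be block-encoded with normalization $3$ and error $\epsilon$ using
\[
\cO\Big(\sqrt{\big(V_0+(pK)^{2s}\big)T\Lambda}+\Lambda\Big)
\]
queries, where $p=\cO(\log(2+NT/\epsilon))$.
\end{prop}

\begin{proof}
Choose an integer $p\ge1$ with $3e^{-p}T\|L\|\le c_0\epsilon$. Let $r=\lceil T\max\{eV_0,8(31pK)^{2s}\}\rceil$ and $\tau=T/r$. Fix $|t|\le\tau$, and put $U_t=e^{-itH}$.

Let $\nabla$ be the forward-difference gradient, so that $L^{(1)}=\nabla^\dagger\nabla$. The discrete product rule gives
\[
\|\nabla U_t\psi\|\le\|\nabla\psi\|+2\pi KV_0|t|\,\|\psi\|\le\|\nabla\psi\|+3K\|\psi\| .
\]
Hence $U_t^\dagger L^{(1)}U_t\preceq\frac98L^{(1)}+81K^2I$. The function $x^s$ is operator monotone and subadditive, so $L(t)\preceq\frac98L+(9K)^{2s}I$. Since $\tau(9K)^{2s}\le1/8$, this implies \eqref{R1}.

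Let $\tilde U$ be the Taylor polynomial of $U_t$ of degree $p$, so that $\|U_t-\tilde U\|\le e^{-p}$. Then $\tilde U^\dagger L\tilde U$ has bandwidth $2pK$ and is within $3e^{-p}\|L\|$ of $L(t)$. The eigenvalues of $L^{1/(2s)}$ are $2\pi$-Lipschitz in the frequency. On the ranges of the two projectors in \eqref{R2}, they differ by at least
\[
(\sqrt2-1)\tau^{-1/(2s)}\ge(\sqrt2-1)\,31pK>4\pi pK .
\]
So $\tilde U^\dagger L\tilde U$ does not connect these ranges, and \eqref{R2} holds with $\nu=3e^{-p}\tau\|L\|\le c_0\epsilon/r$. Theorem~\ref{general} completes the proof.
\end{proof}

The bound of~\cite{AAT} for this problem is linear in $T$ and contains the factor $N^{\theta_s/d}$. The norm-based bound of~\cite{CGTM} contains the terms $\|H\|T$ and $N^{s/d}\sqrt{T\Lambda}$. The bound above grows like $\sqrt T$, up to logarithms, and depends only polylogarithmically on $N$.

\appendix
\section{Omitted Proofs in Section~\ref{prelim}}

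\subsection{Proof of Lemma~\ref{calculus}}\label{pf-calculus}

\begin{proof}
(1) Phase estimation for $e^{-iL/(1+\alpha_A)}$ uses a single query, with durations that are multiples of $1/(1+\alpha_A)$. On an eigenvector with eigenvalue $\lambda$ it produces an estimate $\tilde\lambda$, which we clip to $[0,\alpha_A]$. As the register grows, $\tilde\lambda$ converges to $\lambda$ in probability, uniformly in $\lambda$. Let $\alpha=\cO(1)$ bound $\|f\|$. Controlled on $\tilde\lambda$, apply a unitary dilation of $f(\tilde\lambda)/\alpha$, and then undo the phase estimation. On the eigenspace of $\lambda$, the resulting block is $\mathbb E[f(\tilde\lambda)]/\alpha$. By uniform continuity it converges uniformly to $f(\lambda)/\alpha$. Conjugating by $e^{itH}$ gives $f(L(t))$, with four queries in total.

(2) For elementary operators, adjoints, sums and products are standard. For a direct sum, raise the normalizations to a common value. Pad the circuits with queries of duration zero so that they all follow the same alternating pattern. Then control the durations and the ancilla gates on the index of the summand.

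For tame operators, adjoints and direct sums are immediate. Sums and products follow from
\begin{align*}
C_1D^{-1}C_2+C_1'D'^{-1}C_2'&=\begin{pmatrix}C_1&C_1'\end{pmatrix}(D\oplus D')^{-1}\binom{C_2}{C_2'},\\
C_1D^{-1}C_2\,C_1'D'^{-1}C_2'&=\begin{pmatrix}C_1&0\end{pmatrix}\begin{pmatrix}D&-C_2C_1'\\0&D'\end{pmatrix}^{-1}\binom0{C_2'}.
\end{align*}

(3) If $X=C_1D^{-1}C_2$, then $(I+X)^{-1}=I-C_1(D+C_2C_1)^{-1}C_2$. The inverse
\[
(D+C_2C_1)^{-1}=D^{-1}-D^{-1}C_2(I+X)^{-1}C_1D^{-1}
\]
has norm $\cO(1)$.
\end{proof}

\subsection{Proof of Lemma~\ref{filter}}\label{pf-filter}

\begin{proof}
Write $\Phi(z)=\sum_n\Phi_nz^n$ and $\Psi_N=\sum_{n<N}(N-n)\Phi_n$. We first recall the reuse circuit of~\cite{BJY}, which acts on $(\C^N\otimes\cH)\oplus\mathcal P$. Start with $N^{-1/2}\psi$ in each of the $N$ copies of $\cH$, and with zero in $\mathcal P$. For $j=1,\dots,N$, apply $S$ to the direct sum of copy $j$ and $\mathcal P$, and then apply $U$ to $\mathcal P$. By \eqref{transfer}, copy $j$ ends in $N^{-1/2}(\Phi_0+\dots+\Phi_{j-1})\psi$. Projecting onto the uniform superposition of the copies gives $\Psi_N\psi/N$. Thus $\Psi_N$ has an exact block-encoding with normalization $N$ that uses $U$ at most $N$ times.

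Let $d=\lceil2e/\varrho\rceil$, $k=\lceil\gamma+\Lambda\rceil$ and $m=kd$. Let $N$ be the sum of $k$ independent uniform random variables on $\{1,\dots,d\}$, and define
\[
\tilde\Phi=\frac1m\,\mathbb E\big[\Psi_{N+m}-\Psi_N\big].
\]
Since $N\le m$, this linear combination of reuse circuits has total weight at most $3$. The circuits can be run in superposition with $2m=\cO((\gamma+\Lambda)/\varrho)$ controlled applications of $U$.

The operator $\Psi_N$ is the coefficient of $z^{N-1}$ in $\Phi(z)/(1-z)^2$. Hence, for $1-\varrho<t<1$,
\[
\tilde\Phi=\frac1{2\pi i}\oint_{|z|=t}\Phi(z)\,\frac{z^{-m}-1}{m(1-z)^2}\,\pi_d(z)^k\,dz,\qquad \pi_d(z):=\frac1d\sum_{j=1}^dz^{-j}=\frac{1-z^{-d}}{d(z-1)} .
\]
Move the contour to the boundary of $\{|z|\le t\}\cup\{|z-1|\le\varrho\}$. This crosses a simple pole at $z=1$ with residue $-\Phi(1)$, so the integral over the new contour equals $\tilde\Phi-\Phi(1)$. On that contour $\|\Phi\|\le e^\gamma$.

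Now let $t\to1$ in the bound for the scalar factor. On the limiting contour $|z|\ge1$ and $|z-1|\ge\varrho$. Thus $|\pi_d(z)|\le2/(d\varrho)\le1/e$ and $|z^{-m}-1|\le2$, and the integral of $|1-z|^{-2}$ over the contour is at most $(2\pi+2)/\varrho$. Since $m\varrho\ge2e$,
\[
\|\tilde\Phi-\Phi(1)\|\le\frac{2\pi+2}{\pi m\varrho}\,e^{\gamma-k}\le\epsilon .\qedhere
\]
\end{proof}

\end{document}
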